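# Symbols $\{-1,a\}$ and annihilation of the tame kernel in multiquadratic extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal E/F$ be a multiquadratic extension of totally real number fields. Sands and Simons proved that a Stickelberger element at $s=-1$ annihilates the odd part of $K_2(\mathcal O_{\mathcal E}^S)$. Given the Birch–Tate conjecture, they also obtained the 2-part, losing a factor of 2 in one exceptional case. We give a short proof of their theorem in which the exceptional case does not arise. Lagrange's theorem shows that the Stickelberger element sends every class to $0$ or to $\{-1,-1\}$, and a real place excludes the second value. The argument needs neither Kahn's codescent theorem nor the structure of the 2-torsion of the tame kernel.

## I. Notation

Let $F$ be a totally real number field and $\mathcal E/F$ a finite abelian extension with group $G$. Let $S$ be a finite set of primes of $F$ including the infinite primes and those ramified in $\mathcal E$, and let $S_2$ be the set of primes of $F$ above 2. For a finite extension $M$ of $F$, write $\mathcal O_M^S$ for its ring of $S$-integers. A superscript $S$ on a zeta function or $L$-function indicates that the Euler factors above $S$ are omitted. With $e_\chi$ the idempotent of a character $\chi$ of $G$, set
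$$\theta^S_{\mathcal E/F}(s)=\sum_{\chi}L^S(s,\overline\chi)\,e_\chi .$$

The *twisted action* of $g\in\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$ on roots of unity is $\zeta\mapsto g^2(\zeta)$. The roots of unity fixed by $\operatorname{Gal}(\overline{\mathbb Q}/M)$ under this action form a finite cyclic group $W_2(M)$, of order $w_2(M)$. Thus $\zeta\in W_2(M)$ exactly when $\zeta$ lies in a multiquadratic extension of $M$. In particular $8\mid w_2(M)$.

Fix a prime $\mathfrak q\notin S$ of $F$ not dividing $w_2(\mathcal E)$, with Frobenius $\sigma_{\mathfrak q}\in G$. Its norm $\mathrm N\mathfrak q$ is odd. We study
$$\alpha=\alpha^S_{\mathcal E/F}(\mathfrak q,1)=(\mathrm N\mathfrak q^2-\sigma_{\mathfrak q})\,\theta^S_{\mathcal E/F}(-1).$$
This element acts on $G$-modules because of the following theorem, which holds whether or not $\mathcal E$ is real.

**Theorem 1.1 (Deligne–Ribet [4]).** *The element $\alpha^S_{\mathcal E/F}(\mathfrak q,1)$ belongs to $\mathbb Z[G]$.*

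## II. The Conjectures of Coates–Sinnott and Birch–Tate

The conjecture that grew out of the work of Coates and Sinnott [3] predicts that $\alpha$ annihilates the finite group $K_2(\mathcal O_{\mathcal E}^S)$. Sands and Simons [12] approached the totally real multiquadratic case through the following formula for the order of the tame kernel.

**Conjecture (Birch–Tate).** *If $M$ is totally real, then $|\zeta_M(-1)|=|K_2(\mathcal O_M)|/w_2(M)$.*

**Theorem 2.1 (Wiles [16]; see also [7]).** *The Birch–Tate formula is true up to a power of 2 for every totally real $M$. It is exact if $M$ is also abelian over $\mathbb Q$.*

Sands went on to compare Stickelberger ideals with Fitting ideals in the quadratic and multiquadratic cases [10], [11]. Like [12], those papers depend on Kahn's codescent theorem [6].

Later work on general abelian extensions goes through equivariant main conjectures of Iwasawa theory. Johnston and Nickel [5] proved the Coates–Sinnott conjecture away from 2. Taleb [13] treated the prime 2 for totally real extensions under Iwasawa-theoretic hypotheses, which hold for fields abelian over $\mathbb Q$. A recent preprint of Chen [2] derives both the Birch–Tate and the Coates–Sinnott conjecture in full from an equivariant main theorem of Kurihara. Our contribution is therefore the proof of Theorem 4.1 rather than its statement. We use none of the results in this paragraph.

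## III. Symbols and Transfers in $K_2$

We write $K_2$ additively and use three textbook facts (see [8], [15]).

**(K1)** For a field $M$, the group $K_2(M)$ is generated by the bimultiplicative symbols $\{a,b\}$, which satisfy $\{a,1-a\}=0$. If $M$ has a real place, the Hilbert symbol there is a homomorphism $K_2(M)\to\{\pm1\}$ taking $\{-1,-1\}$ to $-1$. In that case $\{-1,-1\}\notin 2K_2(M)$.

**(K2)** For $M/F$ finite, the tame symbols give a Galois-equivariant exact sequence
$$0\to K_2(\mathcal O_M^S)\to K_2(M)\xrightarrow{\ \partial\ }\bigoplus_{\mathfrak P\text{ not above }S}(\mathcal O_M/\mathfrak P)^\times\to0,$$
and likewise for $\mathcal O_M$, with the sum taken over all finite primes. The $\mathfrak P$-component of $\partial\{-1,a\}$ is $(-1)^{\nu_{\mathfrak P}(a)}$.

**(K3)** Let $M/k$ be a Galois extension of number fields containing $F$. The natural map $\iota:K_2(k)\to K_2(M)$ and the transfer $\operatorname{Tr}:K_2(M)\to K_2(k)$ respect the subgroups in (K2). For $g\in\operatorname{Gal}(M/k)$, $a\in k^\times$ and $x\in M^\times$, we have
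$$\operatorname{Tr}\circ g=\operatorname{Tr},\qquad \operatorname{Tr}\{a,x\}=\{a,\mathrm N_{M/k}x\},\qquad \iota\circ\operatorname{Tr}=\sum_{h\in\operatorname{Gal}(M/k)}h .$$

By (K2), the index of $K_2(\mathcal O_M)$ in $K_2(\mathcal O_M^S)$ is $\prod(\mathrm N\mathfrak P-1)$, taken over the finite primes above $S$. Up to sign, this product is also $\zeta_M^S(-1)/\zeta_M(-1)$. For totally real $M$, Theorem 2.1 therefore gives
$$\zeta_M^S(-1)=\pm\,2^{\,n(M)}\,\frac{|K_2(\mathcal O_M^S)|}{w_2(M)},\qquad n(M)\in\mathbb Z,\tag{1}$$
and the Birch–Tate conjecture for $M$ says that $n(M)=0$.

We need one further theorem on $K_2$, which is also an input to [12].

**Theorem 3.1 (Tate [14, Theorem 6.3]).** *For a totally real number field $M$, the homomorphism $M^\times/M^{\times2}\to K_2(M)$ given by $a\mapsto\{-1,a\}$ has a kernel of order 2.*

The next lemma takes the place of Kahn's theorem. Its statement is known (compare [1], [6]). The proof adapts the device used to show that $K_2$ of a finite field vanishes.

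**Lemma 3.2.** *Let $E/F$ be quadratic and unramified outside $S$, with $E$ totally real. Then $\operatorname{Tr}:K_2(\mathcal O_E^S)\to K_2(\mathcal O_F^S)$ is surjective.*

*Proof.* Let $\tau$ generate $\operatorname{Gal}(E/F)$, and write $\mathrm N=\mathrm N_{E/F}$. For $a,b\in F^\times$, the expression $a\,\mathrm Nx+b\,\mathrm Ny$ is a nondegenerate quadratic form in four variables over $F$. It is indefinite at each real place, because $E$ is totally real. Such a form represents 1 over every completion of $F$, and hence over $F$ by the Hasse–Minkowski theorem [9, §§63, 66]. Choose $x,y\in E$ with
$$a\,\mathrm Nx+b\,\mathrm Ny=1 .$$
By (K3) and antisymmetry, a symbol with a norm in either entry is a transfer. If $xy=0$, then $a$ or $b$ is a norm. Otherwise, expand the relation $\{a\,\mathrm Nx,\,b\,\mathrm Ny\}=0$. In both cases $\{a,b\}$ is a transfer, so $\operatorname{Tr}K_2(E)=K_2(F)$.

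Now let $z\in K_2(\mathcal O_F^S)$, and write $z=\operatorname{Tr}v$ with $v\in K_2(E)$. Then $(1+\tau)\partial v=\partial\iota z=0$. On the target of $\partial$, the kernel of $1+\tau$ equals the image of $1-\tau$. This is clear above a split prime, and above an inert prime it is Hilbert's Theorem 90. Since $\partial$ is surjective, $\partial v=(1-\tau)\partial v'$ for some $v'\in K_2(E)$. The element $v-(1-\tau)v'$ lies in $K_2(\mathcal O_E^S)$ and has transfer $z$. ∎

## IV. Statement of the Theorem

For the rest of the paper, $\mathcal E$ is totally real and $G\cong(\mathbb Z/2\mathbb Z)^m$.

**Theorem 4.1.** *Let $S$ and $\mathfrak q$ be as in Section I.*

a. *The odd part of $K_2(\mathcal O_{\mathcal E}^S)$ is annihilated by $\alpha^S_{\mathcal E/F}(\mathfrak q,1)$.*

b. *Assume the Birch–Tate conjecture for $F$ and for its quadratic extensions in $\mathcal E$. Then all of $K_2(\mathcal O_{\mathcal E}^S)$ is annihilated by $\alpha^S_{\mathcal E/F}(\mathfrak q,1)$.*

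**Remark 4.2.** Part a is Theorem 4.1a of [12], and part b contains both of the remaining parts of that theorem. Under the same Birch–Tate hypothesis, those assert annihilation by $2\alpha$ in general, and by $\alpha$ unless $\mathcal E(\sqrt{-1})$ is the largest multiquadratic extension of $F$ unramified outside $S\cup S_2$. By Theorem 2.1, part b is unconditional when $\mathcal E$ is abelian over $\mathbb Q$.

**Remark 4.3.** From [12] we take the decomposition of $\alpha$ by characters, and the idea of cancelling the denominator $2^m$ with symbols $\{-1,a\}$ supplied by Kummer theory. There, the symbols bound the 2-rank of $K_2(\mathcal O_F^S)$. Codescent carries this bound to each quadratic subextension, where it limits an exponent. Here we use only those $a$ for which $a$ or $-a$ is a square in $\mathcal E$. These symbols become $0$ or $\{-1,-1\}$ in $K_2(\mathcal E)$, so it is enough to divide them out and count.

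## V. The Character Decomposition of $\alpha$

For a character $\chi$ of $G$, let $E_\chi$ be the field fixed by $\ker\chi$, and put $T_\chi=\sum_{g\in G}\chi(g)g=2^me_\chi$. For the trivial character $\chi_0$ we have $E_{\chi_0}=F$, and we set
$$X_{\chi_0}=K_2(\mathcal O_F^S),\qquad w_{\chi_0}=w_2(F).$$
For $\chi\ne\chi_0$ we set
$$X_\chi=\ker\bigl(\operatorname{Tr}:K_2(\mathcal O_{E_\chi}^S)\to K_2(\mathcal O_F^S)\bigr),\qquad w_\chi=\frac{w_2(E_\chi)}{w_2(F)}.$$
In both cases let $c_\chi=\bigl(\mathrm N\mathfrak q^2-\chi(\sigma_{\mathfrak q})\bigr)/w_\chi$.

We have $L^S(s,\chi_0)=\zeta_F^S(s)$, and $L^S(s,\chi)=\zeta_{E_\chi}^S(s)/\zeta_F^S(s)$ for $\chi\neq\chi_0$. So (1) and Lemma 3.2 give $L^S(-1,\chi)=\pm2^{n_\chi}|X_\chi|/w_\chi$ for certain integers $n_\chi$. Under the hypothesis of Theorem 4.1b, every $n_\chi$ is zero. Consequently
$$\alpha=\sum_\chi u_\chi T_\chi,\qquad u_\chi=\pm\,2^{n_\chi}\,\frac{c_\chi\,|X_\chi|}{2^m}.\tag{2}$$

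Writing $\iota$ for the natural map into $K_2(\mathcal E)$, we also have
$$T_\chi\,K_2(\mathcal O_{\mathcal E}^S)\subset\iota(X_\chi).\tag{3}$$
Indeed, $T_{\chi_0}=\iota\circ\operatorname{Tr}_{\mathcal E/F}$ by (K3). If $\chi(\tau)=-1$, then $T_\chi=\iota\circ(1-\tau)\circ\operatorname{Tr}_{\mathcal E/E_\chi}$, and $\operatorname{Tr}_{E_\chi/F}\circ(1-\tau)=0$.

**Lemma 5.1 (compare [12, Lemma 7.1]).** *Each $c_\chi$ is an integer. It is even if $w_\chi$ is odd.*

*Proof.* The twisted action makes $W_2(E_\chi)$ a $G$-module with fixed subgroup $W_2(F)$, on which $\sigma_{\mathfrak q}$ acts as the $\mathrm N\mathfrak q^2$-th power. Let $C=W_2(F)$ if $\chi=\chi_0$, and let $C=W_2(E_\chi)/W_2(F)$ otherwise. Then $C$ is cyclic of order $w_\chi$. The group $G$ acts on $C$ through $\chi$, since $1+\tau$ maps $W_2(E_\chi)$ into $W_2(F)$ when $\chi(\tau)=-1$. Hence $w_\chi$ divides the even number $\mathrm N\mathfrak q^2-\chi(\sigma_{\mathfrak q})$. ∎

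## VI. Orders of Groups of Symbols

Let $V\subset F^\times/F^{\times2}$ consist of the classes of those $a$ for which $a$ or $-a$ is a square in $\mathcal E$. Since $-1$ is not a square in $\mathcal E$, Kummer theory gives $|V|=2^{m+1}$. Define the subgroup
$$U_\chi=\bigl\{\{-1,a\}:a\in V\bigr\}\subset K_2(E_\chi).$$
Each $a\in V$ has even valuation outside $S$, because $\mathcal E/F$ is unramified there. So $U_\chi\subset K_2(\mathcal O_{E_\chi}^S)$ by (K2). For $\chi\ne\chi_0$, the transfer of $\{-1,a\}$ from $E_\chi$ to $F$ is $\{-1,a^2\}=0$. Together with the definition of $V$, this shows that
$$U_\chi\subset X_\chi,\qquad \iota(U_\chi)\subset\{0,\varepsilon\},\qquad\text{where }\varepsilon=\{-1,-1\}\in K_2(\mathcal E).\tag{4}$$

To count $U_\chi$ we need one more lemma. The element $\pi$ in its proof is the known generator of the kernel in Tate's theorem (compare [12, Proposition 6.1 and Lemma 7.3]).

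**Lemma 6.1.** *Let $E/F$ be a totally real quadratic extension with $w_2(E)/w_2(F)$ even. If $a\in F^\times$ and $\{-1,a\}=0$ in $K_2(E)$, then $a$ is a square in $E$.*

*Proof.* Choose $\zeta\in W_2(E)\setminus W_2(F)$ of 2-power order. This order exceeds 8. The group $\operatorname{Gal}(E(\zeta)/E(i))$ is killed by 2 and embeds in the cyclic group $\operatorname{Gal}(\mathbb Q(\zeta)/\mathbb Q(i))$, whose only involution is $\zeta\mapsto-\zeta$. Hence $\zeta^2\in E(i)$. Put
$$\pi=\mathrm N_{E(i)/E}(1+\zeta^2)=(\zeta+\zeta^{-1})^2 .$$
Since $-1$ is a power of $-\zeta^2$, the relation $\{-\zeta^2,1+\zeta^2\}=0$ implies $\{-1,1+\zeta^2\}=0$ in $K_2(E(i))$. Taking the transfer gives $\{-1,\pi\}=0$ in $K_2(E)$.

The field $E(i,\sqrt\pi)$ contains $\zeta=(1+\zeta^2)/(\zeta+\zeta^{-1})$, so it is not multiquadratic over $F$. Therefore $\pi\notin F^\times E^{\times2}$. By Theorem 3.1, the class of $\pi$ is the only nontrivial class in the kernel of $E^\times/E^{\times2}\to K_2(E)$, and this class contains no element of $F^\times$. ∎

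**Proposition 6.2.** *For every $\chi$, the integer $c_\chi|U_\chi|$ is divisible by $2^m$.*

*Proof.* If $\chi=\chi_0$, Theorem 3.1 gives $2^m\mid|U_\chi|$. If $\chi\ne\chi_0$, the image of $V$ in $E_\chi^\times/E_\chi^{\times2}$ has order $2^m$. When $w_\chi$ is even, Lemma 6.1 gives $|U_\chi|=2^m$. When $w_\chi$ is odd, Theorem 3.1 gives $2^{m-1}\mid|U_\chi|$, and $c_\chi$ is even by Lemma 5.1. ∎

## VII. Proof of the Theorem

The last lemma is a weak case of the 2-divisibility phenomenon of [4]. It follows from Theorem 1.1 alone, on adjoining $i$.

**Lemma 7.1.** *We have $\alpha\in2\,\mathbb Z[G]$.*

*Proof.* Put $\mathcal E'=\mathcal E(i)$, and let $j$ be its complex conjugation. Complex conjugation acts trivially in the twisted action, so $w_2(\mathcal E')=w_2(\mathcal E)$. Theorem 1.1 therefore shows that
$$\alpha'=\alpha^{S\cup S_2}_{\mathcal E'/F}(\mathfrak q,1)$$
has integer coefficients.

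A character $\psi$ of $\operatorname{Gal}(\mathcal E'/F)$ with $\psi(j)=-1$ is totally odd, so its $L$-function vanishes at $-1$ by the functional equation. Thus $j\alpha'=\alpha'$, which means that the coefficients of $g$ and $jg$ in $\alpha'$ agree for every $g$. The image of $\alpha'$ in $\mathbb Z[G]$ is therefore divisible by 2. That image is
$$\alpha\prod_{\mathfrak p\in S_2\setminus S}\bigl(1-\mathrm N\mathfrak p\,\sigma_{\mathfrak p}^{-1}\bigr),$$
which is congruent to $\alpha$ modulo $2\,\mathbb Z[G]$. ∎

*Proof of Theorem 4.1.* Choose $t\ge0$ with $t+n_\chi\geq0$ for all $\chi$, taking $t=0$ in part b. By (2) and Proposition 6.2,
$$2^tu_\chi=\pm\,2^{t+n_\chi}\cdot\frac{c_\chi|U_\chi|}{2^m}\cdot[X_\chi:U_\chi]$$
is an integer multiple of $[X_\chi:U_\chi]$. By Lagrange's theorem, multiplication by $2^tu_\chi$ carries $X_\chi$ into $U_\chi$.

Let $x\in K_2(\mathcal O_{\mathcal E}^S)$. From (3) and (4) we obtain
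$$2^t\alpha x=\sum_\chi 2^tu_\chi\,T_\chi x\ \in\ \sum_\chi\iota(U_\chi)\ \subset\ \{0,\varepsilon\}.\tag{5}$$
The left side lies in $2K_2(\mathcal E)$ by Lemma 7.1, whereas $\varepsilon$ does not, by (K1). Hence $2^t\alpha x=0$. This proves part a, and with $t=0$ it proves part b. ∎

**Remark 7.2.** The theorem as stated in [12] does not need Lemma 7.1. Since $2\varepsilon=0$, its first two parts follow from (5). Under the extra hypothesis of its third part, some $b\in F^\times$ with class outside $V$ has even valuation away from $S\cup S_2$. As $-1=1$ in residue characteristic 2, the symbol $\{-1,b\}$ lies in every $X_\chi$. The count in Proposition 6.2, applied to $\langle V,b\rangle$, then gives $2^{m+1}\mid c_\chi|X_\chi|$. So every $u_\chi$ is even, and $\alpha\in2\,\mathbb Z[G]$ follows from (2).
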